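\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\var}{Var}

\title{The Naming Game on lattices and sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the naming game with two words, $A$ and $B$, whose fitnesses are in the ratio $\phi:1$. On $\Z^d$ in every dimension, and more generally on every infinite unimodular transitive graph, we show that any $\phi>1$ makes $A$ take over from independent initial vocabularies in which it has half, or slightly less than half, of the population. On a random regular graph with $n$ agents and any fixed degree $K\ge3$, the time to consensus is then of order $\log n$. We also show that for $\phi\le1$ a finite group of $A$ speakers dies out, which is one half of a conjecture of Lanchier. None of the results requires a large degree, a large advantage or an initial lead. The proofs write the neutral game as a composition of odd increasing Boolean maps, and use an influence inequality for functions of Poisson clocks that depend only on the order in which the clocks ring.
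\end{abstract}

\section{Introduction}

Statistical physicists have proposed many models for the way a population settles on a convention without outside help; see \cite{CFL} for a survey. One of the best known is the naming game \cite{BFLCS}, which has been simulated on the complete graph, on lattices \cite{BDBL} and on sparse networks \cite{DBBL}. Proofs are hard to come by away from the complete graph. The game has no known counterpart of the coalescing walks dual to the voter model, or of the energy that governs Glauber dynamics, and on a graph of small degree it is not close to its mean-field approximation. This article gives a method that needs none of these, and uses it to determine the winner of a contest between two words.

We use the two-word game in the form given by Lanchier \cite{Lan}. Let $G=(V,E)$ be a connected graph of bounded degree. The agent at $v\in V$ has a vocabulary $W_t(v)$, which is a non-empty subset of $\{A,B\}$. Word $A$ has fitness $\phi>0$ and word $B$ has fitness $1$. Each edge rings at rate one, and its two endpoints then hold a conversation.
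\begin{itemize}
\item Speaker:
\begin{itemize}[noitemsep]
\item One endpoint is chosen to speak, with probability proportional to the average fitness of the words she knows.
\item She picks one of her words, with probability proportional to its fitness.
\end{itemize}
\item Listener:
\begin{itemize}[noitemsep]
\item If he knows that word, the two of them keep it and discard any other.
\item If not, he learns it, and her vocabulary stays as it was.
\end{itemize}
\end{itemize}
For $\phi=1$ on a regular graph this is, up to a constant change of time scale, the usual naming game once only two words are left. The closest earlier results are the following.
\begin{enumerate}[noitemsep]
\item On the complete graph with $\phi=1$, Foxall \cite{Fox} showed that two words are reduced to one within a time of order $\log n$, and that from empty vocabularies consensus takes time at least $n^{1/2-o(1)}$.
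\item On a large complete graph, a single agent who knows $A$ can invade a population of $B$ speakers if $\phi>3$, and cannot if $\phi<3$ \cite{Lan}.
\item On $\Z$ invasion is possible if $\phi>(23+\sqrt{6097})/96\approx1.053$, and on $\Z^d$ it is possible if $\phi$ is large enough \cite{Lan}.
\end{enumerate}
Lanchier conjectured that on lattices invasion is possible if and only if $\phi>1$.

We prove the ``only if'' half in all dimensions. In the other direction we reach the conjectured range $\phi>1$, in all dimensions, when $A$ starts with about half of the population. We also find the order of the consensus time from such a start on random regular graphs of every degree $K\ge 3$. We do not prove that a \emph{single} speaker can invade for all $\phi>1$. Nor do we treat empty initial vocabularies, or show that a strict initial majority wins when $\phi=1$. The last question is the analogue of a well-known problem for zero-temperature Glauber dynamics on $\Z^d$; see \cite{FSS,Mor,GS}.

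\section{Construction and Main Results}\label{sec:main}

Give each vertex $v$ two \emph{slots}, $(v,1)$ and $(v,2)$, each holding a bit. Two ones stand for $\{A\}$, two zeros for $\{B\}$, and one of each, in either order, for $\{A,B\}$. In these terms a conversation draws one of the four slots of the edge, with weight $\phi$ for a one and weight $1$ for a zero, and the owner of the slot speaks the word in it.

Let $\xi\in\{0,1\}^{V\times\{1,2\}}$ and put $k_v=\xi(v,1)\vee\xi(v,2)$. For an edge $e=vw$ define $U_e\xi$ by
$$U_e\xi(v,1)=\xi(v,1)\vee k_w,\qquad U_e\xi(v,2)=\xi(v,2)\vee(k_v\wedge k_w),$$
by the same formulas with $v$ and $w$ exchanged, and by $U_e\xi=\xi$ elsewhere. Let $D_e\xi=1-U_e(1-\xi)$. Then $U_e$ is the effect of speaking $A$ across $e$, and $D_e$ is the effect of speaking $B$. If $a$ of the four slots hold a one, the game applies $U_e$ with probability $\phi a/(\phi a+4-a)$, and $D_e$ otherwise.

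The proofs are carried out for an auxiliary process. Given $h\in[0,1/2]$, let $\Pi$ be a Poisson process of \emph{rings} $(e,s,j)$, where $e$ is an edge, $s$ is a time and $j$ is one of five types.
\begin{itemize}[noitemsep]
\item For each of the four slots $j$ of $e$, rings of type $j$ have rate $(1-h)/4$. Such a ring applies $U_e$ if $\xi(j)=1$ and $D_e$ if $\xi(j)=0$.
\item Rings of type $+$ have rate $h$ and always apply $U_e$.
\end{itemize}
We call the result $(\xi_t)$ the \emph{$h$-process}. It is well defined on infinite graphs by item 1 of the Appendix. The $0$-process is the game with $\phi=1$. Unless we say otherwise, $h$-processes with different initial configurations use the same rings.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[label=(\alph*),noitemsep]
\item $D_e\xi\le\xi\le U_e\xi$, and each ring on $e$ acts by an increasing map lying between $D_e$ and $U_e$.
\item If two $h$-processes have no slot at which both are $0$ initially, the same is true at all times.
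\item Two consecutive rings of type $j$ on $e$ write $\xi(j)$ into all four slots of $e$.
\item If $\phi\ge1$ and $h\le(\phi-1)/(\phi+3)$, the game can be coupled to stay above the $h$-process with the same initial configuration.
\end{enumerate}
\end{lemma}

\begin{proof}
The formulas show that $U_e$ and $D_e$ are increasing and that $D_e\xi\le\xi\le U_e\xi$, from which (a) follows. The map $N$ of a ring of slot type is \emph{odd}, meaning that $N(1-\xi)=1-N\xi$. So $\xi'\ge1-\xi$ implies $N\xi'\ge1-N\xi$. A ring of type $+$ creates no zeros, and this gives (b). For (c), the first ring leaves $\xi(j)$ unchanged and makes both agents know the word, so the second produces agreement on it.

For (d), note that the $h$-process applies $D_e$ with probability $(1-h)(4-a)/4$. For $a\ge1$ this is at least $(4-a)/(\phi a+4-a)$, and the latter decreases with $a$. So while the $h$-process lies below the game we can couple each conversation so that, if the former has $a\geq 1$ and applies $U_e$, then so does the latter. This preserves the order, and when $a=0$ the order is preserved automatically.
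\end{proof}

Write $\P_p$ for the law under which the initial vocabularies are independent, equal to $\{A\}$ with probability $p$ and to $\{B\}$ otherwise. A vertex-transitive graph is \emph{unimodular} if it obeys the mass transport principle: $\sum_ym(o,y)=\sum_ym(y,o)$ for every vertex $o$ and every $m\ge0$ that is invariant under the diagonal action of the automorphisms. All finite transitive graphs and all Cayley graphs are unimodular \cite[Chapter 8]{LyP}. In particular this includes $\Z^d$, tori and regular trees.

\begin{theorem}\label{thm:win}
Let $K\ge2$ and $\phi>1$. There is $p_0=p_0(K,\phi)<1/2$ with the following property. For each $\ep>0$ there is $t_0$ such that on every connected unimodular transitive graph of degree $K$ with at least $t_0$ vertices, finite or infinite,
$$\P_p(W_t(v)=\{A\})\ge1-\ep\qquad\text{for all } p\ge p_0,\ t\ge t_0 \text{ and } v\in V.$$
One can take $p_0=1/2-c_K\min(\phi-1,1)$ with $c_K>0$.
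\end{theorem}

Thus $\P_p(W_t(v)=\{A\})\to1$ on $\Z^d$. On large finite transitive graphs $A$ wins with high probability, and the time it needs to convert all but a small fraction of the agents does not depend on the size of the graph. By symmetry the theorem fails for $\phi=1$. The proof has two halves, which play against each other.
\begin{enumerate}[noitemsep]
\item Start from $p=1/2$ and condition on all the rings. By Lemma \ref{lem:basic}(b), a given slot holds $B$ with conditional probability at most $1/2$. So $B$ can persist only if the slot keeps depending on the initial configuration.
\item For most values of $h$, few rings are pivotal. We deduce that, given the rings, the slot loses its dependence on the initial configuration.
\end{enumerate}

The next result carries the process all the way to consensus on sparse random graphs. Let $T_c$ be the first time at which all agents have the same one-word vocabulary.

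\begin{theorem}\label{thm:final}
Let $K\ge3$, $\phi>1$ and $p\in[p_0,1)$. There is $C=C(K,\phi)$ such that on a uniformly random $K$-regular graph with $n$ vertices, where $nK$ is even,
$$\lim_{n\to\infty}\P_p\Big(A\text{ wins and }\ \frac1{2K}\log n\le T_c\le C\log n\Big)=1.$$
On the infinite $K$-regular tree, almost surely each agent has vocabulary $\{A\}$ from some time on.
\end{theorem}

Finally, a word with no advantage cannot invade.

\begin{theorem}\label{thm:die}
Let $\phi\le1$ and let $G$ be connected, transitive and unimodular. If $G$ is infinite and only finitely many agents know $A$ initially, then almost surely $A$ disappears in finite time. If $G$ has $n$ vertices and only one agent knows $A$ initially, then $A$ wins with probability at most $1/n$.
\end{theorem}

Several ingredients have precedents. The theorem of Kahn, Kalai and Linial \cite{KKL} was applied to majority dynamics on transitive graphs by Mossel, Neeman and Tamuz \cite{MNT}. Damron and Sen \cite{DS} used mass transport to show that, for almost every initial density, changing one spin has a finite effect on zero-temperature Glauber dynamics on the $3$-regular tree. Our comparison of initial density with fitness follows the method of Aizenman and Grimmett \cite{AG}. Counting disjoint copies of a set, as we do with Lemma \ref{lem:basic}(b), is a classical device for intersecting families.

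The remaining sections appear in the order in which they are needed. Section \ref{sec:infl} proves an influence inequality for Poisson clocks, and makes no reference to the game. Section \ref{sec:select} contains the proofs of Theorems \ref{thm:win} and \ref{thm:die}, and Section \ref{sec:final} that of Theorem \ref{thm:final}. Standard facts about speed of propagation, forests and random regular graphs are stated in the Appendix.

\section{Influence estimation}\label{sec:infl}

On the discrete cube, hypercontractivity shows that a rare event is sensitive to many of its coordinates. This is false for Poisson processes, as the event that a very short interval contains a point shows; see \cite{NPY}. We show that it becomes true for functions that depend only on the order of the points. The route through fourth moments comes from Bourgain's appendix to \cite{Fri} and from the global hypercontractivity of Keevash, Lifshitz, Long and Minzer \cite{KLLM}. What we add is that dependence on order alone supplies their globalness hypothesis.

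Let $G$ have maximum degree at most $K$, and let $t\ge1$. Let $\Pi$ be a Poisson process of rings $z=(e,s,j)$ with $s\in[0,t]$. Each edge has finitely many types, each type has rate at least $\lambda>0$, and the total rate on each edge is one. Write $dz$ for the intensity measure, and $\Pi+z$ for $\Pi$ with the ring $z$ added. For a bounded function $F$ of $\Pi$ let
$$\nabla_zF=F(\Pi+z)-F(\Pi),\qquad \cE(F)=\int\E(\nabla_zF)^2\,dz .$$
Say that $F$ is \emph{order-invariant} if its value is unchanged whenever finitely many rings are moved in time, without changing the order of any two rings whose edges share a vertex. In this section $C$ denotes constants that depend only on $K$ and $\lambda$.

\begin{proposition}\label{prop:infl}
If $F$ is order-invariant, $0\le F\le1$ and $\E F=a>0$, then
$$\log^{1/3}(1/a)\ \E F^2\le C\,\big(a+\cE(F)\big).$$
\end{proposition}

We use the chaos expansion \cite[Chapter 18]{LaP}. Let $\Theta_k(z_1,\dots,z_k)=\E\nabla_{z_1}\cdots\nabla_{z_k}F$. For a kernel $\Theta$, let $\cQ_k(\Theta)$ be its iterated integral against the compensated process, over $k$-tuples of rings with increasing times. Then $F=\sum_{k\ge0}\cQ_k(\Theta_k)$, the terms are orthogonal, and
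\begin{equation}\label{eq:chaos}
\E F^2=\sum_{k\ge0}\Lambda_k,\qquad\text{where}\quad \Lambda_k=\E\,\cQ_k(\Theta_k)^2=\frac1{k!}\int\Theta_k^2 .
\end{equation}
Applying \eqref{eq:chaos} to $\nabla_zF$ and integrating over $z$ gives $\cE(F)=\sum_kk\Lambda_k$. We also use the Mecke equation \cite[Chapter 4]{LaP}, which turns an integral over added rings into the expectation of a sum over the rings of $\Pi$.

The first lemma says that a few extra rings cannot make a rare function likely.

\begin{lemma}\label{lem:boost}
Let $F$ be as in Proposition \ref{prop:infl} and let $k\ge1$. For any $i\le k$ rings with distinct times,
$$\E F(\Pi+z_1+\dots+z_i)\le\Delta_k:=(Ck^2)^k\,a^{1/(4k)}.$$
\end{lemma}

\begin{proof}
Let $z_r=(e_r,s_r,j_r)$ with $s_1<\dots<s_i$, and let $\ep=a^{1/(4k)}\le1$. For $0<u_1<\dots<u_i<\ep$, let $z_r'$ be $z_r$ moved to the time $(1-\ep/t)s_r+u_r$. The new times lie in $[0,t]$, are in the same order, and are within $\ep$ of the old ones. Outside an event of probability at most $4Kk\ep$, for each $r$ no edge meeting $e_r$ has a ring of $\Pi$ within $\ep$ of $s_r$. In that case $F(\Pi+\sum z_r)=F(\Pi+\sum z_r')$.

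Now average over $(u_1,\dots,u_i)$, which ranges over a set of volume $\ep^i/i!$. Let $Y$ be the number of rings of $\Pi$ that, for some $r$, lie on $e_r$ within $\ep$ of $s_r$. By the Mecke equation,
$$\E F(\Pi+\textstyle\sum z_r)\le4Kk\ep+i!\,(\lambda\ep)^{-i}\,\E[F(\Pi)Y^i].$$
Since $Y$ is Poisson with mean at most $2k$, we have $\E Y^{2k}\le(4k)^{2k}$. The Cauchy--Schwarz inequality gives $\E[FY^i]\le(4k)^k\sqrt a$. As $\ep^{-k}\sqrt a=a^{1/4}$, the lemma follows.
\end{proof}

The second lemma is a Poisson form of a moment inequality for $U$-statistics \cite{GLZ}.

\begin{lemma}\label{lem:four}
Let $\Theta$ be a square-integrable kernel in $k$ rings, with values in a separable Hilbert space, that vanishes unless the times are increasing. Then, with a universal constant $C$,
$$\E\|\cQ_k(\Theta)\|^4\le C^k\sum_{S\subseteq\{1,\dots,k\}}\int\Big(\int\|\Theta\|^2\,dz_{S^c}\Big)^2dz_S .$$
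\end{lemma}

\begin{proof}
The case $k=0$ is trivial. For $k\ge1$, $\cQ_k(\Theta)$ is the compensated integral of the predictable process $H_z=\cQ_{k-1}(\Theta(\cdot,z))$. The Burkholder--Davis--Gundy inequality $\E\|M_t\|^4\le C\,\E[M]_t^2$ holds for Hilbert space valued martingales, with a universal constant \cite{MR}. Here $[M]_t=\sum_{z\in\Pi}\|H_z\|^2$. Splitting this sum into its compensator and a martingale,
$$\E\|\cQ_k(\Theta)\|^4\le2C\,\E\Big(\int\|H_z\|^2dz\Big)^2+2C\int\E\|H_z\|^4dz .$$
Regard $\Theta$ as a kernel in $k-1$ rings whose values are square-integrable functions of the last ring. Then $\int\|H_z\|^2dz$ is the squared norm of $\cQ_{k-1}$ of this kernel. By induction, the first term is bounded using the sets $S$ with $k\notin S$, and the second using the sets with $k\in S$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:infl}]
Fix $k\ge1$, a set $S\subseteq\{1,\dots,k\}$ and rings $z_S$ with distinct times. The iterated difference $\nabla_{z_S}F$ is a signed sum of at most $2^k$ values of $F$, so Lemma \ref{lem:boost} gives $\E(\nabla_{z_S}F)^2\le4^k\Delta_k$. Applying \eqref{eq:chaos} to $\nabla_{z_S}F$,
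$$\int\Theta_k^2\,dz_{S^c}\le k!\,4^k\Delta_k .$$
Lemma \ref{lem:four} now gives $\E\,\cQ_k(\Theta_k)^4\le C^kk!\,\Delta_k\Lambda_k$. By orthogonality and H\"older's inequality,
$$\Lambda_k=\E[F\,\cQ_k(\Theta_k)]\le a^{3/4}\,(C^kk!\,\Delta_k\Lambda_k)^{1/4},$$
and so $\Lambda_k\le a\,(Ck)^ka^{1/(12k)}$.

Let $m=\lfloor\log^{1/3}(1/a)\rfloor$. If $a$ is below a constant depending on $K$ and $\lambda$, then $m(Cm)^ma^{1/(12m)}\le1/m$ and $\Lambda_0=a^2\le a/m$. Since $\sum_{k>m}\Lambda_k\le\cE(F)/m$, we get $\E F^2\le(2a+\cE(F))/m$. For larger $a$ the claim follows from $\E F^2\le a$.
\end{proof}

\section{Selection of the fitter word}\label{sec:select}

Fix a vertex $o$, an index $i\in\{1,2\}$ and a time $t\ge1$, and let $f=\xi_t(o,i)$ be the content of that slot in the $h$-process. Under $\P_p$ the initial configuration is $\xi_0(y,1)=\xi_0(y,2)=\omega_y$, where the $\omega_y$ are independent Bernoulli($p$) variables. Then $f$ is increasing in $\omega$. It is order-invariant in $\Pi$, because the maps of disjoint edges commute. By Lemma \ref{lem:basic}(a), $g(p,h)=\E f$ is non-decreasing in both arguments.

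Say that a vertex $y$ is \emph{pivotal} if switching $\omega_y$ changes $f$. Say that $(e,s)$ is pivotal if inserting the map $U_e$ at time $s$ and inserting $D_e$ at time $s$ give different values of $f$. Let
$$I=\sum_y\P(y\text{ is pivotal}),\qquad J=\sum_e\int_0^t\P((e,s)\text{ is pivotal})\,ds .$$
By Lemma \ref{lem:basic}(a), adding a ring at $(e,s)$ can change $f$ only if $(e,s)$ is pivotal. Hence
\begin{equation}\label{eq:EJ}
\int\E(\nabla_zf)^2\,dz\le J .
\end{equation}
Finally, with $p=1/2$, let $\cC_s$ be the set of vertices at which the processes started with $\omega_o=0$ and with $\omega_o=1$ differ at time $s$, and let $\sigma=\P(\cC_t\ne\varnothing)$. On a transitive graph every vertex is pivotal with probability at most $\sigma$.

We derive Theorem \ref{thm:win} from three propositions, which are proved in the subsections below.

\begin{proposition}\label{prop:piv}
Let $G$ be connected, with maximum degree at most $K$ and at least one edge.
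\begin{enumerate}[label=(\roman*),noitemsep]
\item For any initial law and $0\le h_1<h_2\le1/2$, we have $\int_{h_1}^{h_2}J\,dh\le4(\E_{h_2}f-\E_{h_1}f)$, where $\E_h$ refers to the $h$-process.
\item There is $C_1=C_1(K)\ge1$ such that $I\le C_1J$ for $p\in[1/4,3/4]$ and $h\in[0,1/2]$. Moreover $g(p-x,h+4C_1x)$ is non-decreasing in $x$ while its arguments stay in this range.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:sigma}
For each integer $m\geq 1$ there is $\kappa=\kappa(m,K)>0$ such that, on every connected unimodular transitive graph of degree $K$ with more than $m$ vertices,
$$\int_0^{1/2}\sigma\,dh\le\frac1{\kappa\lfloor t\rfloor}+\frac{8C_1}m .$$
\end{proposition}

\begin{proposition}\label{prop:theta}
Let $G$ be connected and transitive of degree $K$. Let $p=1/2$, $0<\lambda\le1/8$ and $h\in[\lambda,1/2]$, and suppose $\theta=\P(f=0)>0$. Then, with $C=C(K,\lambda)$,
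$$\theta\exp(-CJ/\theta^2)\,\log^{1/3}(1/\sigma)\le CJ .$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:win}]
For the rest of the article let
$$h_*=\min\Big\{\frac{\phi-1}{\phi+3},\ \frac12\Big\}\ge\frac15\min(\phi-1,1).$$
Take $p=1/2$, and let $\bar\sigma$ be the bound in Proposition \ref{prop:sigma}. By Proposition \ref{prop:piv}(i), $\int_0^{1/2}J\,dh\le4$. So Markov's inequality gives some $h\in[h_*/4,h_*/2]$ at which both $J\le48/h_*$ and $\sigma\le12\bar\sigma/h_*$. Apply Proposition \ref{prop:theta} with $\lambda=h_*/4$. It shows that $\theta\le\ep/2$ at this $h$, provided $\bar\sigma$ is below a constant depending only on $K,\phi,\ep$. Choosing $m$ and then $t_0$ large, this is the case whenever $t\ge t_0$ and $|V|\ge t_0$.

Let $p_0=1/2-h_*/(8C_1)$. By Proposition \ref{prop:piv}(ii) and monotonicity, for $p\ge p_0$,
$$g(p,h_*)\ge g(p_0,h_*)\ge g(1/2,h_*/2)\ge1-\ep/2 .$$
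This holds for both slots of $o$. So the conclusion of the theorem holds for the $h_*$-process, and by Lemma \ref{lem:basic}(d) it holds for the game.
\end{proof}

\subsection{Pivotal rings and pivotal agents}

\begin{proof}[Proof of Proposition \ref{prop:piv}]
First let $G$ be finite. Given the edges and times of the rings, each has type $+$ independently with probability $h$. Russo's formula and the Mecke equation give
$$\partial_h\E f=\sum_e\int_0^t\E\Big[f(\Pi+(e,s,+))-\frac14\sum_jf(\Pi+(e,s,j))\Big]\,ds,$$
where $j$ runs over the four slots of $e$. The bracket is non-negative. If $(e,s)$ is pivotal then the four slots are not all equal at time $s$, so one of them holds a zero, and a ring of that type applies $D_e$. Hence $\partial_h\E f\ge J/4$, which gives (i). For infinite $G$, apply this to balls around $o$ and use Fatou's lemma. This is valid because $f$, with or without an inserted map, depends almost surely on finitely many rings.

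Next we show that $I\le C_1J$, on finite or infinite graphs. Let $\alpha\in(0,1/K)$ be a small constant, chosen below. For neighbours $x$ and $v$, let $H_{x,v}$ be the event that $x$ is pivotal and that no edge at $x$ or at $v$ rings during $[0,\alpha]$.

\medskip
\noindent\textbf{Step 1.} We bound $\P(H_{x,v})$ using pivotal rings. Let $e=xv$ and $j=(v,1)$. As $H_{x,v}$ does not depend on $\omega_x$, the event $H'=H_{x,v}\cap\{\omega_x\ne\omega_v\}$ has probability at least $\P(H_{x,v})/4$. On $H'$, for $0<s<s'<\alpha$, adding the rings $(e,s,j)$ and $(e,s',j)$ has the effect of switching $\omega_x$, by Lemma \ref{lem:basic}(c). It therefore changes $f$. So either $(e,s)$ is pivotal for $\Pi$, or $(e,s')$ is pivotal for $\Pi+(e,s,j)$. In the second case $(e,s,j)$ is the only ring on $e$ in $[0,\alpha]$.

Integrate over $s<s'$, and use the Mecke equation in $s$ for the second case. Since type $j$ has rate at least $1/8$,
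$$\frac{\alpha^2}8\,\P(H_{x,v})\le(\alpha+8)\int_0^\alpha\P((e,s)\text{ is pivotal})\,ds .$$
Thus $\sum_{x,v}\P(H_{x,v})\le144\,\alpha^{-2}J$.

\medskip
\noindent\textbf{Step 2.} We bound $I$ using the events $H_{x,v}$. Call an edge open if it rings during $[0,\alpha]$. Open clusters are almost surely finite because $\alpha<1/K$. For each $y$ fix a neighbour $y'$, and let $\Gamma_y$ be the union of the open clusters of $y$ and $y'$.

For a connected set $\Sigma$ of $m\ge2$ vertices, let $R_\Sigma$ be the event that no open edge leaves $\Sigma$, and that overwriting all slots of $\Sigma$ at time $\alpha$ by ones, or by zeros, gives different values of $f$. This event is independent of $\omega|_\Sigma$ and of the rings inside $\Sigma$ during $[0,\alpha]$. If $y$ is pivotal and $\Gamma_y=\Sigma$, then $R_\Sigma$ holds by monotonicity, and at least $m-2$ edges inside $\Sigma$ are open. So
$$\P(y\text{ is pivotal},\ \Gamma_y=\Sigma)\le2^{Km}\alpha^{m-2}\,\P(R_\Sigma).$$

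Conversely, suppose that $R_\Sigma$ holds and that no edge inside $\Sigma$ is open. The latter has probability at least $e^{-m}$. Switching the $\omega_x$, $x\in\Sigma$, from $0$ to $1$ one at a time, we find a value of $\omega|_\Sigma$ for which some $x\in\Sigma$ is pivotal. This value has probability at least $4^{-m}$, and $x$ has a neighbour in $\Sigma$. Hence
$$\P(R_\Sigma)\le(4e)^m\sum_{x\in\Sigma}\sum_v\P(H_{x,v}).$$
Each $x$ lies in at most $K^{2m}$ connected sets of size $m$, and each such set contains $m$ choices of $y$. Therefore
$$I\le\sum_{m\ge2}m\,(4e\,2^KK^2)^m\alpha^{m-2}\ \sum_{x,v}\P(H_{x,v}).$$
The series converges if $\alpha=\alpha(K)$ is small, and Step 1 gives $I\le C_1J$.

\medskip
On a finite graph $\partial_pg=I\le C_1J\le4C_1\partial_hg$, which is the last claim of (ii). The infinite case follows by taking a limit over balls.
\end{proof}

\subsection{Survival of a discrepancy}

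Copying lets a small set of disagreements be erased with positive probability. We state this in a form that is used again in Section \ref{sec:final}.

\begin{lemma}\label{lem:clear}
For each integer $m\geq 1$ there is $\kappa=\kappa(m,K)>0$ with the following property. Let $G$ have maximum degree at most $K$. Let $Q$ be a connected set of more than $m$ vertices, joined to its complement by at most two edges. Given two $h$-processes, let $Y_s$ be the number of vertices of $Q$ at which they differ at time $s$, and let $\tau$ be the first integer $s\ge0$ with $Y_s=0$. Then
$$\sum_{s=0}^\infty\P(\tau>s,\ Y_s\le m)\le1/\kappa .$$
\end{lemma}

\begin{proof}
Suppose $1\le Y_s\le m$. Since $Q$ is connected and $|Q|>m$, we can list the vertices of disagreement in $Q$ as $w_1,\dots,w_r$ in such a way that each $w_l$ has a neighbour $v_l\in Q\setminus\{w_l,\dots,w_r\}$. Prescribe two rings of type $(v_1,1)$ on $v_1w_1$, then two of type $(v_2,1)$ on $v_2w_2$, and so on, all during $(s,s+1]$. Forbid all other rings in this interval on edges that meet these vertices or leave $Q$. This has probability at least $\kappa=e^{-2Km-2}8^{-2m}/(2m)!$, and by Lemma \ref{lem:basic}(c) it forces $Y_{s+1}=0$. Thus $\kappa\,\P(\tau>s,Y_s\le m)\le\P(\tau=s+1)$. Now sum over $s$.
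\end{proof}

When $Q=V$, two processes that agree do so for ever. Markov's inequality then gives
\begin{equation}\label{eq:clear}
\P(Y_t>0)\le\frac1{\lfloor t\rfloor}\sum_{s=1}^{\lfloor t\rfloor}\P(\tau>s)\le\frac1{\kappa\lfloor t\rfloor}+\frac1{m\lfloor t\rfloor}\sum_{s=1}^{\lfloor t\rfloor}\E Y_s .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:sigma}]
By mass transport, $\E|\cC_s|$ is the expected number of vertices $y$ for which switching $\omega_y$ changes one of the two slots of $o$ at time $s$. For $s\ge1$, apply both parts of Proposition \ref{prop:piv} to each of these slots, with $s$ in place of $t$. This gives $\int_0^{1/2}\E|\cC_s|\,dh\le8C_1$. Integrate \eqref{eq:clear} over $h$ with $Y_s=|\cC_s|$.
\end{proof}

The same tools give Theorem \ref{thm:die}.

\begin{proof}[Proof of Theorem \ref{thm:die}]
Exchange the names of the words, so that $\phi\ge1$ and the rare word is $B$. By Lemma \ref{lem:basic}(d) it is enough to treat the $0$-process. Let $\xi^y$ start with zeros in the two slots of $y$ and ones elsewhere. By Lemma \ref{lem:basic}(b), at any time at most one of the processes $\xi^y$, $y\in V$, has a zero in a given slot. By mass transport, the expected number of zeros in $\xi^o_t$ is at most $2$ for every $t$.

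If $|V|=n$, it follows that $B$ wins with probability at most $1/n$. If $V$ is infinite, apply \eqref{eq:clear} to $\xi^o$ and the constant process of ones. Then $B$ survives to time $t$ with probability at most $1/(\kappa\lfloor t\rfloor)+2/m$. Letting $t\to\infty$ and then $m\to\infty$ shows that $B$ disappears almost surely. By Lemma \ref{lem:basic}(c), with positive probability $\xi^o_1$ vanishes on any prescribed finite set. So by monotonicity $B$ also disappears from every finite initial set.
\end{proof}

\subsection{Dependence on the initial configuration}

We use the following form of the theorem of Kahn, Kalai and Linial \cite{KKL}, \cite[Section 9.6]{OD}. If $f:\{0,1\}^N\to\{0,1\}$ is not constant, and $F_y$ is the probability under the uniform measure that coordinate $y$ is pivotal, then
\begin{equation}\label{eq:kkl}
\max_yF_y\ge\exp\Big(-C\,\frac{\sum_yF_y}{\var f}\Big)
\end{equation}
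with a universal constant $C$.

\begin{proof}[Proof of Proposition \ref{prop:theta}]
Given $\Pi$, $f$ is almost surely a function of finitely many of the $\omega_y$. Let
$$u=\P(f=0\mid\Pi),\qquad F_y=\P(y\text{ is pivotal}\mid\Pi).$$
We bound $\sum_y\E F_y^2$ from below and from above.

\emph{Lower bound.} The configurations $\omega$ and $1-\omega$ have the same law and no common zero. By Lemma \ref{lem:basic}(b), $u\le1/2$. Hence $\var(f\mid\Pi)\ge u/2$, and since $\E u=\theta$ we have $\P(u\ge\theta/2)\ge\theta$. By Markov's inequality $\sum_yF_y\le2I/\theta$ outside an event of probability at most $\theta/2$. Thus with probability at least $\theta/2$ we have both $\var(f\mid\Pi)\ge\theta/4$ and $\sum_yF_y\le2C_1J/\theta$. By \eqref{eq:kkl},
$$\sum_y\E F_y^2\ge\frac\theta2\exp(-CJ/\theta^2).$$

\emph{Upper bound.} Since $f$ is increasing, $F_y=2\,\E[(2\omega_y-1)f\mid\Pi]$. The variables $2\omega_y-1$ are orthonormal, so Bessel's inequality gives $\sum_y(\nabla_zF_y)^2\le4\,\E[(\nabla_zf)^2\mid\Pi]$. By \eqref{eq:EJ}, $\sum_y\cE(F_y)\le4J$. Each $F_y$ is order-invariant and has mean at most $\sigma$, and all five types have rate at least $\lambda$. Summing Proposition \ref{prop:infl} over $y$,
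$$\log^{1/3}(1/\sigma)\sum_y\E F_y^2\le C(I+4J)\le C(C_1+4)J .$$
The two bounds together prove the proposition.
\end{proof}

\section{Final phase}\label{sec:final}

In this section $K\ge3$ and $\T$ is the $K$-regular tree. We work with the $h_*$-process, and $B_t$ denotes the set of agents who know $B$ at time $t$. Unless stated otherwise, constants depend only on $K$ and $\phi$. Theorem \ref{thm:win} makes $B_t$ small, but says nothing about its shape. We therefore show that \emph{every} small set shrinks. There are three stages.
\begin{enumerate}[noitemsep]
\item On $\T$, if $B$ starts in at most two branches, the expected number of agents outside them who know $B$ stays bounded. This is where the bias is used.
\item A small set in a random regular graph can be cut at few points into bounded pieces, each exposed to the rest through at most two branches. Each piece is soon cleared and then stays nearly clear.
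\item Consequently $|B_t|$ halves in expectation over a fixed time, until it is of order one.
\end{enumerate}

\subsection{Spreading from two branches}

For distinct $x,y\in\T$, the \emph{branch} behind $y$ is the set of vertices whose path to $x$ contains $y$. Its \emph{depth} is the distance from $x$ to $y$. Let $n_0=1$ and $n_k=K(K-1)^{k-1}$ be the sizes of the spheres in $\T$.

\begin{lemma}\label{lem:halo}
There are $C\ge1$ and $c>0$ such that the following holds with $\psi(k)=C(K-1)^{-k}e^{-ck^{1/3}}$. If $B_0\subset\T$ is contained in two branches of depth at least $k\ge1$, seen from $x$, then $\P(x\in B_t)\le\psi(k)$ for all $t\ge1$.
\end{lemma}

\begin{proof}
By monotonicity we may assume that the initial zeros fill exactly the branches behind two vertices $y_1,y_2$ at distance $k$ from $x$, possibly equal. Let $a(h)$ be the probability that a given slot of $x$ holds $0$ at time $t$ in the $h$-process.

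The automorphisms fixing $x$ act transitively on the sphere of radius $k$. Suppose $l<n_k/4$ images of $\{y_1,y_2\}$ under this action have been chosen. A uniformly random image avoids them all with probability at least $1-4l/n_k>0$. So there are at least $n_k/4$ disjoint images. The corresponding initial configurations have disjoint sets of zeros, and each gives the same probability $a(h)$. By Lemma \ref{lem:basic}(b),
$$a(h)\le4/n_k\qquad\text{for all } h.$$

We improve on this by raising $h$ from $h_*/2$ to $h_*$. Let $F$ be the indicator that the slot holds $0$, and define $J$ for this slot. By \eqref{eq:EJ} and Proposition \ref{prop:infl}, if $k$ is large then on this interval
$$J\ge\cE(F)\ge a(h)\big(C^{-1}\log^{1/3}(n_k/4)-1\big)\ge4c'k^{1/3}a(h)$$
for some $c'>0$. Since $a$ is non-increasing, Proposition \ref{prop:piv}(i) gives
$$a(h_1)-a(h_2)\ge c'k^{1/3}(h_2-h_1)\,a(h_2)\qquad\text{for } h_*/2\le h_1<h_2\le h_* .$$
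Iterating over a fine partition, $a(h_*)\le(4/n_k)\exp(-c'k^{1/3}h_*/2)$. Add the bounds for the two slots, and enlarge $C$ to cover small $k$.
\end{proof}

Put $\psi(\infty)=0$. The gain over $(K-1)^{-k}$ is what makes
$$\Psi=\sum_{k\ge0}n_k\psi(k)<\infty .$$

\subsection{Controlling small sets}

Say that a graph on $n$ vertices is \emph{$(\gamma,\delta)$-sparse} if every set of $m\le\delta n$ vertices spans at most $(1+\gamma)m$ edges. Let $b_L$ be the number of vertices within distance $L$ of a cycle of length at most $L$.

\begin{proposition}\label{prop:halve}
There are an integer $T$ and constants $L,\gamma,C>0$ such that the following holds for every $\delta>0$. On a $K$-regular $(\gamma,\delta)$-sparse graph with $n$ vertices, from any initial configuration with $|B_0|\le\delta n/C$,
$$\E|B_T|\le\tfrac12|B_0|+Cb_L .$$
\end{proposition}

\begin{proof}
We use integers $M,r,m,T,R$ and a number $\gamma$, chosen in this order. Let $C_2=1+K+K\Psi$ and $M=\lceil16C_2\rceil$. Choose $r$, then $m$, then $T\ge2$ so that
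\begin{equation}\label{eq:const}
\sum_{k>r}n_k\psi(k)\le\frac1{32},\qquad
\ep_1:=\frac1{\kappa(m,K)(T-1)}+\frac{(2M+2)\Psi+1}m\le\frac1{32K^{r+1}} .
\end{equation}
Let $\beta=(KT)^R/R!$, and choose $R\ge m$ so large that
\begin{equation}\label{eq:R}
\beta(M+1)K^{2R+1}\le1,\qquad 2\beta K^{R+1}+\sum_{k>R}\frac{(KT)^k}{k!}\le\frac18 .
\end{equation}
Finally let $\gamma=1/(4MK^{2R+1})$ and $L=\max(2R+1,1/\gamma)$.

Write $S=B_0$. Let $\Omega$ and $\Omega'$ be the sets of vertices within distance $R$ and $2R$ of $S$. Then $|\Omega'|\le K^{2R+1}|S|\le\delta n$ if $C\ge K^{2R+1}$. Let $G'$ be the subgraph induced on $\Omega'$, and let $B_s'$ correspond to the process that uses only the rings of $G'$. By item 1 of the Appendix,
\begin{equation}\label{eq:trunc}
\E|B_T|\le\E|B_T'\cap\Omega|+\beta|\Omega|+|S|\sum_{k>R}\frac{(KT)^k}{k!} .
\end{equation}

\medskip
\noindent\textbf{Step 1: cutting.} Fix a spanning forest of $G'$. Let $Z_0$ consist of the endpoints of the edges of $G'$ outside this forest, together with the vertices of $\Omega'$ counted by $b_L$. A component of $G'$ with $q\ge1/\gamma$ vertices has at most $\gamma q+1\le2\gamma q$ edges outside the forest. If a smaller component has such an edge, then all its vertices are counted by $b_L$. Thus $|Z_0|\le4\gamma|\Omega'|+b_L\le|S|/M+b_L$.

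By item 2 of the Appendix there is a set $Z\supseteq Z_0$ with
\begin{equation}\label{eq:Z}
|Z|\le4|S|/M+2b_L
\end{equation}
such that each component $Q$ of $G'-Z$ contains fewer than $M$ points of $S$ and has at most two neighbours in $Z$. Call this set of neighbours $\partial Q$. All edges of $G'$ that meet $Q$ belong to the forest. They form a tree on $Q\cup\partial Q$, whose distance we denote by $d$, and at most two of them leave $Q$.

Fix a component $Q$ that meets $\Omega$. Every vertex of $Q$ is within distance $2R$ of $(S\cap Q)\cup\partial Q$, so $|Q|\le(M+1)K^{2R+1}$. If all vertices of $Q$ had degree $K$ in $G'$, at least three edges would leave $Q$. So $Q$ contains a vertex at distance $2R$ from $S$. As it also meets $\Omega$, we have $|Q|>R\ge m$.

\medskip
\noindent\textbf{Step 2: few agents in $Q$ know $B$.} By item 2 of the Appendix, applied to the tree $Q\cup\partial Q$, there is a set $Y\supseteq(S\cap Q)\cup\partial Q$ with
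$$|Y|\le2|S\cap Q|+2|\partial Q|\le2M+2$$
such that each component of $Q\setminus Y$ has at most two neighbours in $Y$.

Let $x\in Q\cap\Omega$. The ball of radius $R$ around $x$ lies in $G'$, and it is a tree because $x\notin Z_0$. If $x\notin Y$, every path in this ball from $x$ to $S$ passes through one of the at most two neighbours of the component of $x$ in $Q\setminus Y$. So within the ball, $S$ lies in two branches of depth at least $d(x,Y)$. Comparing with the process on $\T$ and using Lemma \ref{lem:halo},
\begin{equation}\label{eq:first}
\P(x\in B_s')\le\psi(d(x,Y))+\beta\qquad\text{for }1\le s\le T.
\end{equation}
This is trivially true for $x\in Y$. For $x\in Q\setminus\Omega$ the probability is at most $\beta$. Summing over $x$ and using \eqref{eq:R}, we get $\E|B_s'\cap Q|\le(2M+2)\Psi+1$ for $1\le s\le T$.

\medskip
\noindent\textbf{Step 3: clearing $Q$.} Let $\tau$ be the first integer time at which $B'_s\cap Q=\varnothing$. Apply Lemma \ref{lem:clear} on $G'$ to our process and the constant process of ones. With Step 2 and Markov's inequality it gives
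$$\P(\tau\ge T)\le\frac1{T-1}\sum_{s=1}^{T-1}\P(\tau>s)\le\ep_1 .$$
At time $\tau$, every path in $G'$ from $x\in Q\cap\Omega$ to an agent who knows $B$ passes through $\partial Q$. By the Markov property at $\tau$ and the comparison of Step 2,
\begin{equation}\label{eq:second}
\P(x\in B_T')\le\ep_1+\psi(d(x,\partial Q))+\beta .
\end{equation}
Use \eqref{eq:first} when $d(x,Y)>r$, and \eqref{eq:second} for the remaining vertices, of which there are at most $K^{r+1}|Y|$. By \eqref{eq:const},
$$\E|B_T'\cap Q\cap\Omega|\le\tfrac1{16}|Y|+\Psi|\partial Q|+\beta|Q\cap\Omega|
\le\tfrac18|S\cap Q|+(1+\Psi)|\partial Q|+\beta|Q\cap\Omega| .$$

Finally sum over $Q$, add the vertices of $Z$, and note that $\sum_Q|\partial Q|\le K|Z|$. This gives
$$\E|B_T'\cap\Omega|\le\tfrac18|S|+C_2|Z|+\beta|\Omega| .$$
By \eqref{eq:Z}, $C_2|Z|\le|S|/4+2C_2b_L$. Since $|\Omega|\le K^{R+1}|S|$, \eqref{eq:R} and \eqref{eq:trunc} complete the proof.
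\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:final}]
For the lower bound on $T_c$, choose an independent set of at least $n/(K+1)$ vertices. Each of them has no conversation before time $(\log n)/(2K)$ with probability $n^{-1/2}$, independently of the others. With high probability this happens to an agent of each initial type.

For the remaining claims, by Lemma \ref{lem:basic}(d) it suffices to treat the $h_*$-process. Take $T,L,\gamma,C$ from Proposition \ref{prop:halve}. Take $\delta$ from item 3 of the Appendix, and put $\delta_1=\delta/C$. Given $\ep>0$ there is $b$ such that, for large $n$ and with probability at least $1-\ep$, the graph is connected and $(\gamma,\delta)$-sparse and has $b_L\le b$.

Let $\rho(t)$ be the probability that a given vertex of $\T$ knows $B$ at time $t$. The proof of Theorem \ref{thm:win} shows that $\rho(t)\to0$. For each fixed radius, the ball of that radius around a vertex of the random graph is a tree for all but $o(n)$ vertices, with high probability. By item 1 of the Appendix, the state of such a vertex is approximated by the state on $\T$, and the states of distant vertices are nearly independent. So Chebyshev's inequality gives
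\begin{equation}\label{eq:lln}
|B_t|/n\to\rho(t)\quad\text{in probability, for each fixed } t.
\end{equation}

Choose an integer $t_1$ with $\rho(t_1)<\ep\delta_1/2$, and let $X_k=|B_{t_1+kT}|$. Let $\nu$ be the first $k\ge0$ with $X_k>\delta_1n$. Write $\P'$ and $\E'$ for probability and expectation restricted to the event that the graph has the three properties above. For large $n$ we have $\E'X_0\le\ep\delta_1n$. By Proposition \ref{prop:halve} and induction,
$$\E'[X_k;\ \nu\ge k]\le2^{-k}\ep\delta_1n+2Cb .$$
Let $\ell=\lceil\log_2n\rceil$. Markov's inequality, summed over $k\le2\ell$, gives $\P'(\nu\le2\ell)\le2\ep+o(1)$. For $k\geq\ell$ we have $\E'[X_k;\nu\ge k]\le1+2Cb$, as we may assume $\ep\delta_1\le1$. Apply Lemma \ref{lem:clear} with $Q=V$ and average over $\ell\le k<2\ell$. For any fixed $m$ and large $n$,
$$\P'(\nu>2\ell,\ X_{2\ell}>0)\le\frac1{\kappa(m,K)\,\ell}+\frac{1+2Cb}m .$$
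Take $m$ large. Then with probability at least $1-4\ep-o(1)$, word $B$ has disappeared by time $t_1+2\ell T$. For large $n$ this is at most $(3T/\log2)\log n$, and $T$ does not depend on $\ep$.

It remains to treat the tree. If $\rho(t)<\delta_1$, then \eqref{eq:lln} and Proposition \ref{prop:halve} give $\rho(t+T)\le\rho(t)/2$. Hence $\sum_k\rho(t_1+kT)<\infty$. Suppose a vertex knows $B$ at some time in $[s,s+T]$. Then a chronological path in that interval leads to it from $B_s$, and by item 1 of the Appendix this has probability at most $e^{KT}\rho(s)$. The Borel--Cantelli lemma finishes the proof.
\end{proof}

\section*{Appendix}
\textbf{Standard estimates.}
\begin{enumerate}
\item \emph{Speed of propagation.} A \emph{chronological path} in a time interval is a self-avoiding path whose edges ring in order during that interval. Suppose the interval has length $t$ and all degrees are at most $K$. Then the expected number of chronological paths with $k$ edges that start at a given vertex, or end at it, is at most $(Kt)^k/k!$.

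The final state of $x$ is determined by the vertices from which a chronological path leads to $x$, through their initial states and the rings on their edges. Almost surely there are finitely many such vertices. Outside an event of probability at most $(Kt)^R/R!$, the final state of $x$ can therefore be computed within the ball of radius $R$ around $x$. Also, $x$ can know $B$ only if a chronological path, possibly with no edges, leads to it from a vertex that knew $B$ at the start.

\item \emph{Cutting a forest.} Let $S$ be a set of vertices in a finite forest, and root each tree.
\begin{enumerate}[noitemsep]
\item One can delete at most $|S|/M$ vertices so that each remaining component has fewer than $M$ points of $S$. Repeatedly delete a lowest vertex whose remaining subtree contains at least $M$ points of $S$, and set that subtree aside.
\item There is $\hat S\supseteq S$ with $|\hat S|\le2|S|$ such that each component of the complement of $\hat S$ has at most two neighbours in $\hat S$. Let $\hat S$ be the closure of $S$ under taking last common ancestors. A component has at most one neighbour above it. It has at most one below it, since the last common ancestor of two such neighbours would lie in the component.
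\end{enumerate}
The set $Z$ in \eqref{eq:Z} is obtained by applying (b) to the union of $Z_0$ and the vertices deleted in (a).

\item \emph{Random regular graphs.} Fix $K\ge3$. With probability tending to one, a uniformly random $K$-regular graph is connected. For each $L$ the number of cycles of length at most $L$ is bounded in probability \cite{Wor}, and hence so is $b_L$. For each $\gamma>0$ there is $\delta>0$ such that, with probability tending to one, every set of $m\le\delta n$ vertices has at least $(K-2-2\gamma)m$ outgoing edges \cite[Section 4.6]{HLW}. Equivalently, the graph is $(\gamma,\delta)$-sparse.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{AG} M. Aizenman and G. Grimmett. Strict monotonicity for critical points in percolation and ferromagnetic models. \emph{J. Stat. Phys.} 63 (1991), 817--835.
\bibitem{BDBL} A. Baronchelli, L. Dall'Asta, A. Barrat and V. Loreto. Topology-induced coarsening in language games. \emph{Phys. Rev. E} 73 (2006), 015102.
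\bibitem{BFLCS} A. Baronchelli, M. Felici, V. Loreto, E. Caglioti and L. Steels. Sharp transition towards shared vocabularies in multi-agent systems. \emph{J. Stat. Mech.} (2006), P06014.
\bibitem{CFL} C. Castellano, S. Fortunato and V. Loreto. Statistical physics of social dynamics. \emph{Rev. Mod. Phys.} 81 (2009), 591--646.
\bibitem{DBBL} L. Dall'Asta, A. Baronchelli, A. Barrat and V. Loreto. Nonequilibrium dynamics of language games on complex networks. \emph{Phys. Rev. E} 74 (2006), 036105.
\bibitem{DS} M. Damron and A. Sen. Zero-temperature Glauber dynamics on the 3-regular tree and the median process. \emph{Probab. Theory Related Fields} 178 (2020). arXiv:1904.11625.
\bibitem{FSS} L. R. Fontes, R. H. Schonmann and V. Sidoravicius. Stretched exponential fixation in stochastic Ising models at zero temperature. \emph{Comm. Math. Phys.} 228 (2002), 495--518.
\bibitem{Fox} E. Foxall. The naming game on the complete graph. \emph{Electron. J. Probab.} 23 (2018). arXiv:1703.02088.
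\bibitem{Fri} E. Friedgut, with an appendix by J. Bourgain. Sharp thresholds of graph properties, and the $k$-SAT problem. \emph{J. Amer. Math. Soc.} 12 (1999), 1017--1054.
\bibitem{GS} R. Gheissari and A. Sly. Rapid phase ordering of Ising dynamics on $\Z^2$. arXiv:2605.08052.
\bibitem{GLZ} E. Gin\'e, R. Lata{\l}a and J. Zinn. Exponential and moment inequalities for $U$-statistics. In \emph{High Dimensional Probability II}, Birkh\"auser, 2000, 13--38.
\bibitem{HLW} S. Hoory, N. Linial and A. Wigderson. Expander graphs and their applications. \emph{Bull. Amer. Math. Soc.} 43 (2006), 439--561.
\bibitem{KKL} J. Kahn, G. Kalai and N. Linial. The influence of variables on Boolean functions. In \emph{Proc. 29th FOCS}, 1988, 68--80.
\bibitem{KLLM} P. Keevash, N. Lifshitz, E. Long and D. Minzer. Hypercontractivity for global functions and sharp thresholds. \emph{J. Amer. Math. Soc.} 37 (2024), 245--279.
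\bibitem{Lan} N. Lanchier. The naming game in language dynamics revisited. \emph{J. Appl. Probab.} 51A (2014), 139--158. arXiv:1301.0124.
\bibitem{LaP} G. Last and M. Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.
\bibitem{LyP} R. Lyons and Y. Peres. \emph{Probability on Trees and Networks}. Cambridge University Press, 2016.
\bibitem{MR} C. Marinelli and M. R\"ockner. On the maximal inequalities of Burkholder, Davis and Gundy. \emph{Expo. Math.} 34 (2016), 1--26.
\bibitem{Mor} R. Morris. Zero-temperature Glauber dynamics on $\Z^d$. \emph{Probab. Theory Related Fields} 149 (2011), 417--434.
\bibitem{MNT} E. Mossel, J. Neeman and O. Tamuz. Majority dynamics and aggregation of information in social networks. \emph{Auton. Agents Multi-Agent Syst.} 28 (2014), 408--429.
\bibitem{NPY} I. Nourdin, G. Peccati and X. Yang. Restricted hypercontractivity on the Poisson space. \emph{Proc. Amer. Math. Soc.} 148 (2020). arXiv:1904.08211.
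\bibitem{OD} R. O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.
\bibitem{Wor} N. C. Wormald. Models of random regular graphs. In \emph{Surveys in Combinatorics, 1999}, Cambridge University Press, 239--298.
\end{thebibliography}
\end{document}
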